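# Gödel's second theorem for every admissible numbering, from concatenation alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabmayr proved that Gödel's second incompleteness theorem, stated with Löb's conditions, holds for every Gödel numbering that computably simulates concatenation. We give a one-page proof. Its core is an explicit fixed point, built from a formula for concatenation and verified by pure logic. The proof uses no second numbering, no translation between numberings, no substitution function and no numeral function.

## 1. The theorem

We follow the conventions of Grabmayr [2]. The language has the nonlogical symbols $0,S,+,\times$. Expressions are nonempty strings over a finite alphabet, and $st$ denotes the concatenation of $s$ and $t$. Compound formulas have the forms $(\neg\varphi)$, $(\varphi\wedge\psi)$ and $(\forall x\varphi)$. Other connectives are abbreviations; in particular, $\exists x\varphi$ is $(\neg(\forall x(\neg\varphi)))$. We omit some parentheses in displays. The numeral of $n$ is $\bar n$, and $x\le y$ abbreviates $\exists z\,(z+x=y)$.

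The theory $\mathsf R$ consists of the true sentences of the forms $\bar m+\bar n=\bar k$, $\bar m\times\bar n=\bar k$ and $\bar m\ne\bar n$, together with the schemes

$$
\text{(R4)}\quad x\le\bar n\to\bigvee_{k\le n}x=\bar k,
\qquad\qquad
\text{(R5)}\quad x\le\bar n\ \vee\ \bar n\le x .
$$

Let $\alpha$ be a map from strings to $\mathbb N$, and write $\ulcorner s\urcorner$ for the numeral of $\alpha(s)$. The map $\alpha$ is a *computable simulation* if it is injective, its range is decidable, and the operation $(\alpha(s),\alpha(t))\mapsto\alpha(st)$ is recursive. Every admissible numbering in the sense of [2] is a computable simulation.

Given a formula $\mathrm{Pr}(x)$, write $\Box\varphi$ for $\mathrm{Pr}(\ulcorner\varphi\urcorner)$. The formula satisfies *Löb's conditions for $T$ and $\alpha$* if, for all sentences $\varphi$ and $\psi$:

- (L1) if $T\vdash\varphi$, then $T\vdash\Box\varphi$;
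- (L2) $T\vdash\Box\varphi\wedge\Box(\varphi\to\psi)\to\Box\psi$;
- (L3) $T\vdash\Box\varphi\to\Box\Box\varphi$.

Let $\bot$ be a fixed sentence refutable in $T$.

**Theorem 1** (Grabmayr [2, Theorem 4.11]). *Let $T\supseteq\mathsf R$ be consistent and recursively enumerable, let $\alpha$ be a computable simulation, and let $\mathrm{Pr}$ satisfy Löb's conditions for $T$ and $\alpha$. Then $T\nvdash\neg\Box\bot$.*

## 2. Previous proofs, and what is new

The passage from a fixed point to the second incompleteness theorem is a short argument due to Hilbert–Bernays [4] and Löb [6]. The work lies in obtaining the fixed point for an arbitrary $\alpha$ (compare [14, Remark 2.1]). I know of three earlier routes to Theorem 1.

**(a) Transfer from a self-referential numbering** [2, Lemma 4.9]. By a theorem of Mal'cev [7], any two computable simulations are recursively intertranslatable. Lemmas 4.7 and 4.8 of [2] formalise the translation in $\mathsf R$. Fixed points are then imported from a special numbering constructed by Visser [13].

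**(b) Transfer to a standard numbering** [2, Lemma 4.13]. The same tools carry Löb's conditions over to a standard numbering, where the classical theorem is invoked.

**(c) The textbook argument, repeated for $\alpha$.** One checks that the diagonal function $\alpha(\varphi)\mapsto\alpha(\varphi(\ulcorner\varphi\urcorner))$ is recursive, represents it in $\mathsf R$, and applies the Gödel–Carnap construction. The most economical versions, going back to Quine, Tarski and Smullyan [10, 11, 12], replace substitution by concatenation. They still need the numeral function $n\mapsto\alpha(\bar n)$, so they must express a recursion inside the theory. The abstract treatment in [9] takes representability of the diagonal function as a hypothesis.

Theorem 1 is surveyed in [1], and [3] pursues the invariance programme further.

The proof below dispenses with the transfer in (a) and (b), and with the internal recursion in (c). It establishes the following stronger statement.

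**Theorem 2.** *Let $T$ be any theory in the language above or in an extension of it, and let $\alpha$ be any map from strings to $\mathbb N$. Suppose there is a formula $C(x,y,z)$ such that, for all strings $s,t$,*

$$
T\vdash\forall z\,\bigl(C(\ulcorner s\urcorner,\ulcorner t\urcorner,z)\leftrightarrow z=\ulcorner st\urcorner\bigr).\tag{C}
$$

1. *For every formula $\psi(w)$ there is a sentence $\lambda$ with $T\vdash\lambda\leftrightarrow\psi(\ulcorner\lambda\urcorner)$.*
2. *If $T$ is consistent and $\mathrm{Pr}$ satisfies Löb's conditions for $T$ and $\alpha$, then $T\nvdash\neg\Box\bot$.*

Here $T$ need not be recursively enumerable or contain any axiom of arithmetic, and $\alpha$ need not be injective or computable.

The new ingredient is the construction in Step 2 below. Steps 1 and 3 are standard and are included for completeness. The construction is modelled on self-printing programs, and I have not seen it in the literature. Unpublished work of Pakhomov on a different approach to the diagonal lemma is mentioned in [8], and I recall an announcement by him of a diagonal lemma for very weak theories of syntax. I have not seen his argument and cannot exclude an overlap.

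## 3. The proof

Step 1 shows that the hypotheses of Theorem 1 imply (C). Steps 2 and 3 prove Theorem 2.

### Step 1. Unpacking the hypothesis

If $\alpha$ is a computable simulation, then the relation

$$K=\{(\alpha(s),\alpha(t),\alpha(st)) : s,t\text{ strings}\}$$

is decidable. We use the textbook fact that every decidable relation is *binumerated* in $\mathsf R$: some formula is provable on the numerals of each tuple in the relation, and refutable on the numerals of each tuple outside it ([12, Chapter II]; see also [5, §2.3]). So let $B(x,y,z)$ binumerate $K$ in $T$. Following the usual least-witness device, put

$$C(x,y,z):=B(x,y,z)\wedge\forall w\,\bigl(w\le z\wedge B(x,y,w)\to w=z\bigr).$$

Fix $s,t$, suppress the first two arguments $\ulcorner s\urcorner,\ulcorner t\urcorner$, and let $c=\ulcorner st\urcorner$. The theory $T$ proves $B(c)$ and refutes $B(\bar k)$ for every other numeral $\bar k$. By (R4),

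$$T\vdash\forall w\,\bigl(w\le c\wedge B(w)\to w=c\bigr).\tag{1}$$

Hence $T\vdash C(c)$. Conversely, reason in $T$ and assume $C(z)$. By (R5), either $z\le c$ or $c\le z$. In the first case (1) gives $z=c$. In the second case the second conjunct of $C(z)$, with $w=c$, gives $z=c$. This proves (C).

### Step 2. The fixed point

Every formula of the shape

$$\exists v_1\exists v_2\bigl(\Gamma\wedge\exists v_3\exists v_4(\Delta\wedge\theta)\bigr)$$

consists of a prefix that does not depend on $\theta$, then $\theta$, then fourteen right parentheses. Let $r$ be this string of parentheses, and put

$$E(x,y,w):=\exists v\,\bigl(C(x,y,v)\wedge C(v,\ulcorner r\urcorner,w)\bigr).$$

By two uses of (C), for all strings $s,t$,

$$T\vdash\forall w\,\bigl(E(\ulcorner s\urcorner,\ulcorner t\urcorner,w)\leftrightarrow w=\ulcorner s\,t\,r\urcorner\bigr).\tag{2}$$

We may assume that $u,w,x,y,z$ are distinct variables, none of them bound in $E$ or $\psi$. Define, in this order,

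$$
\begin{aligned}
\theta_0&:=\exists w\,\bigl(E(x,y,w)\wedge\psi(w)\bigr),\\
\theta_{k+1}&:=\exists u\exists w\,\bigl((u=Sx\wedge E(z,y,w))\wedge\exists x\exists y\,((x=u\wedge y=w)\wedge\theta_k)\bigr)&&=\ p\,\theta_k\,r,\\
\lambda_k&:=\exists z\exists w\,\bigl((z=\ulcorner p\urcorner\wedge w=\ulcorner\theta_0\urcorner)\wedge\exists x\exists y\,((x=0\wedge y=w)\wedge\theta_k)\bigr)&&=\ q\,\theta_k\,r.
\end{aligned}
$$

The equations on the right define the prefixes $p$ and $q$. **Neither prefix depends on $k$.** The free variables of $\theta_k$ are among $x,y,z$, so each $\lambda_k$ is a sentence.

Let $\theta_k[j]$ be the sentence obtained from $\theta_k$ by substituting $\bar j,\ulcorner\theta_j\urcorner,\ulcorner p\urcorner$ for the free occurrences of $x,y,z$. In $\theta_{k+1}[j]$, the condition on $u$ is $u=\overline{j+1}$. The condition on $w$ is $E(\ulcorner p\urcorner,\ulcorner\theta_j\urcorner,w)$, which by (2) is equivalent to $w=\ulcorner\theta_{j+1}\urcorner$. Therefore

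$$T\vdash\theta_{k+1}[j]\leftrightarrow\theta_k[j+1].\tag{3}$$

Now **take $n=\alpha(q)$**, so that $\bar n$ is $\ulcorner q\urcorner$. Then $T$ proves each link of the chain

$$
\lambda_n\ \leftrightarrow\ \theta_n[0]\ \leftrightarrow\ \theta_0[n]\ \leftrightarrow\ \psi(\ulcorner q\,\theta_n\,r\urcorner).
$$

The first link is pure logic. The second is (3), applied $n$ times. The third follows from (2), because $\theta_0[n]$ is $\exists w\,(E(\ulcorner q\urcorner,\ulcorner\theta_n\urcorner,w)\wedge\psi(w))$. Since $q\,\theta_n\,r$ is $\lambda_n$, this sentence is the required fixed point.

### Step 3. The modal argument

By Step 2, choose $\lambda$ with $T\vdash\lambda\leftrightarrow\neg\Box\lambda$. Then $T\vdash\lambda\to(\Box\lambda\to\bot)$. By (L1) and two uses of (L2),

$$T\vdash\Box\lambda\to(\Box\Box\lambda\to\Box\bot).$$

By (L3), $T\vdash\Box\lambda\to\Box\bot$. Suppose that $T\vdash\neg\Box\bot$. Then $T\vdash\neg\Box\lambda$, so $T\vdash\lambda$, and so $T\vdash\Box\lambda$ by (L1). Thus $T$ is inconsistent.

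This proves Theorems 1 and 2. ∎

## 4. Comments

**Why the construction works.** The sentence $\lambda_n$ can be read as a program without loops, in which juxtaposition denotes concatenation of codes.

| Block | Action |
|---|---|
| $q$, once | $x:=0;\quad y:=\ulcorner\theta_0\urcorner;\quad z:=\ulcorner p\urcorner$ |
| $p$, written out $n$ times | $x:=x+1;\quad y:=z\,y\,\ulcorner r\urcorner$ |
| $\theta_0$ | assert $\psi(x\,y\,\ulcorner r\urcorner)$ |

Each copy of $p$ adds one copy of $p$ to the text stored in $y$, so at the end $y$ holds the code of $\theta_n$. The missing piece is the code of $q$. It is supplied by the number of copies of $p$, which $x$ has counted. In the usual construction the sentence contains $\bar n$ and must compute the code of that numeral by a recursion. Here the repetitions are written out, so the theory has no recursion to express.

**What the proof depends on.** The only quoted result is the binumerability of decidable relations, on which routes (a)–(c) also rely. Here it serves only to turn the word "recursive" in the hypothesis into a formula $B$.

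In fact, Grabmayr's original requirement on a numbering is that $T$ binumerate the set of codes and the relation $K$. He arrives at the definition of a computable simulation by converting this requirement into recursion-theoretic terms [2, §3.2]. If one starts from the original requirement, then $B$ is given, and Section 3 uses nothing but first-order logic, (R4) and (R5). No computability theory or sequence coding enters at all.

**Tarski's theorem.** The two invariant forms of Tarski's theorem in [2] follow by taking a fixed point of $\neg\tau$, where $\tau$ is a putative truth predicate. For the syntactic form, (C) comes from Step 1. For the semantic form, let $T$ be true arithmetic. If $\alpha$ is injective and $K$ is merely arithmetical, then any formula defining $K$ satisfies (C).

## 5. The construction needs strictly less than the classical one

This section is not part of the proof of Theorem 1. It shows that (C) does not imply the representability of the functions used in route (c), even for a standard numbering. So Step 2 is not the classical argument in disguise.

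Add a binary function symbol $\circ$ to the language, and identify the symbols of the alphabet with $1,\dots,b$. Let $\alpha(a_1\dots a_\ell)=\sum_i a_ib^{\ell-i}$. Put $m\circ n=m\,b^{|n|}+n$, where $|n|$ is the length of the string coded by $n$ and $|0|=0$. This operation is polynomially bounded, since $b^{|n|}\le bn+1$.

Let $T_0$ be axiomatised by the quantifier-free sentences true in $\mathcal N=(\mathbb N,0,S,+,\times,\circ)$. The formula $x\circ y=z$ satisfies (C), so Theorem 2 applies to $T_0$. For $X\subseteq\mathbb N$, say that a formula $F$ *represents* $f\colon X\to\mathbb N$ in $T_0$ if

$$T_0\vdash\forall y\,\bigl(F(\bar n,y)\leftrightarrow y=\overline{f(n)}\bigr)\quad\text{for all }n\in X.$$

**Proposition 3.** *Every function represented in $T_0$ is bounded by a polynomial. In particular, $T_0$ represents neither the numeral function nor the diagonal function.*

*Proof.* The second assertion follows from the first, because both functions have infinite domain and take a value at least $b^n$ at $n$.

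A structure is *existentially closed* if every existential sentence with parameters from it that holds in some extension already holds in it. We use the following theorem of Winkler [15] (see also Jeřábek [5]). In a finite language, every structure extends to an existentially closed one, and in an existentially closed structure every formula is equivalent to a quantifier-free formula.

Let $M\supseteq\mathcal N$ be existentially closed; then $M\models T_0$. Let $F$ represent $f$, and let $Q(x,y)$ be a quantifier-free equivalent of $F$ in $M$. Let $\Sigma$ consist of $x$, $y$ and all subterms of $Q$, and put $k=|\Sigma|$.

Fix $n\in X$. Then $m=f(n)$ is the only solution of $Q(n,y)$ in $M$. Let $V$ be the set of values at $(n,m)$ of the terms in $\Sigma$. Put $N_0=\{0,n\}$, and obtain $N_{i+1}$ from $N_i$ by adding all results of applying one operation to elements of $N_i$. Since $n\in V\cap N_0$ and $|V|\le k$, there is an $i<k$ with

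$$V\cap N_i=V\cap N_{i+1}=:W.$$

Suppose that $m\notin W$. Put $v'=v$ for $v\in W$, and adjoin to $M$ a new element $v'$ for each $v\in V\setminus W$. For each operation $g$, set $g(\vec v\,')=g(\vec v)'$ whenever $\vec v$ and $g(\vec v)$ lie in $V$. Give $g$ the value $0$ on all remaining new tuples. This agrees with $M$ on old tuples: if $\vec v\,'$ lies in $M$, then $\vec v$ lies in $W$, and so $g(\vec v)\in V\cap N_{i+1}=W$.

By induction on terms, $t(n,m')=t(n,m)'$ for every $t\in\Sigma$. The map $v\mapsto v'$ is injective, so the extension satisfies $Q(n,m')\wedge m'\ne m$. By existential closure, $Q(n,y)$ has a second solution in $M$, a contradiction.

Hence $f(n)\in W\subseteq N_k$. Since $k$ does not depend on $n$ and all the operations are polynomially bounded, $f$ is polynomially bounded. ∎
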